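# The signature theorem on Hochschild homology from a computation in dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abuaf computed the signatures of natural Hermitian forms on the Hochschild diagonals of a smooth projective complex variety, and showed that these forms are derived invariants. We give a simpler proof. After a Todd normalization, one operator on harmonic forms diagonalizes the form. This is a pointwise identity, compatible with tensor products, so it suffices to check it on the four forms $1,dz,d\bar z,dz\wedge d\bar z$. The proof does not use hard Lefschetz, the Lefschetz decomposition or the Hodge–Riemann relations.

## 1. Introduction

Let $X$ be a connected smooth projective complex variety of dimension $n$. We write wedge and cup products by juxtaposition. For a form or class $u$ of degree $j$, put $u^\vee=i^ju$. Extended linearly, $u\mapsto u^\vee$ is a ring automorphism. Define

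$$
V_k(X)=\bigoplus_{p-q=k}H^{p,q}(X),\qquad
\mathcal H_{k,X}(u,v)=\int_X u^\vee\,\bar v\;\frac{\operatorname{td}_X+(-1)^{n+k}\operatorname{td}_X^\vee}{2}
$$

for $u,v\in V_k(X)$, where $\operatorname{td}_X$ is the Todd class. Put

$$
e_k=\sum_{\substack{p-q=k\\ q\text{ even}}}h^{p,q}(X),\qquad
o_k=\sum_{\substack{p-q=k\\ q\text{ odd}}}h^{p,q}(X).
$$

**Theorem A** (Abuaf [Ab1, Theorem 1]).

1. *If $k\equiv n\pmod 2$, the Hermitian form $\mathcal H_{k,X}$ is non-degenerate. Its signature is $(e_k,o_k)$ if $n\equiv0,1\pmod4$, and $(o_k,e_k)$ if $n\equiv2,3\pmod 4$.*
2. *For every $k$, an exact $\mathbb C$-linear equivalence $D^b(X)\simeq D^b(Y)$, with $Y$ smooth and projective, induces an isometry of Hermitian spaces $(V_k(X),\mathcal H_{k,X})\simeq(V_k(Y),\mathcal H_{k,Y})$.*

### Previous work

Part 1 refines the Hodge index theorem, which says that for even $n$ the topological signature is $\sum(-1)^qh^{p,q}$ [Hi, Theorem 15.8.2], [Vo, Theorem 6.33]. Part 2 rests on Căldăraru's invariance of the Mukai pairing [Că].

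According to [Ab1], the derived invariance of the topological signature was reported by Antieau [Ant], who attributes the observation to GPT-5.6 Sol. Konovalov [Ko] extends that argument to rational homology manifolds, and Abuaf [Ab2] has since proved the derived invariance of $h^{2,0}$. Both papers use the Hodge–Riemann relations.

The only proof of Theorem A that I know is the one in [Ab1]. After removing the Todd class, it proves part 1 in four steps:

- It splits $V_k(X)$ into Lefschetz chains, using hard Lefschetz and bases of primitive cohomology that are orthonormal for the Hodge–Riemann forms.
- It proves that distinct chains are orthogonal.
- It splits each chain into hyperbolic planes and a line, and finds the sign of the line.
- It resums the primitive Hodge numbers to obtain $e_k$ and $o_k$.

One could shorten this count by passing to the middle degree, as in the textbook proof of the Hodge index theorem. That route still requires the Lefschetz decomposition and the Hodge–Riemann relations.

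### What is new

We replace these four steps, and the theorems they invoke, by one identity. Fix a Kähler form $\omega$. Let $L$ be multiplication by $\omega$, let $\Lambda$ be its pointwise adjoint, and set

$$
C=\exp\Bigl(\frac{\pi i}{4}(L+\Lambda)\Bigr).
$$

Identify cohomology classes with harmonic forms.

**Theorem B.** *Let $k\equiv n\pmod2$ and $a=\bigl(\tfrac12(\operatorname{td}_X+\operatorname{td}_X^\vee)\bigr)^{-1/2}$. Then $U(u)=a\cup Cu$ is an automorphism of $V_k(X)$, and*

$$
\mathcal H_{k,X}(Uu,Uv)=(-1)^{q+n(n-1)/2}\,\langle u,v\rangle_{L^2}
$$

*for all $u\in H^{p,q}(X)\subset V_k(X)$ and $v\in V_k(X)$.*

Thus $V_k(X)$ is the orthogonal direct sum of the subspaces $U(H^{p,q})$, and the form is definite of sign $(-1)^{q+n(n-1)/2}$ on each. This gives Theorem A(1), including non-degeneracy. It also exhibits each Hodge number in the formula as the dimension of a definite subspace.

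The contribution of this note is the direct proof of Theorem A(1) through this identity (§§2–3). For Theorem A(2), Căldăraru's adjunction argument is already short. We give it in full in §4 and claim no novelty for it.

### Sources of the ideas

Operators like $C$ are known. Michelsohn's "Hodge automorphism" relates the Dolbeault and Clifford decompositions of a Kähler manifold [Mi], [Gu, §4], and Cavalcanti and Gualtieri give an exponential formula for this comparison [CG]. The compatibility of the latter decomposition with the Mukai pairing is familiar in generalized geometry (see [KM]). Cavalcanti [Cav] treats the total signature by related methods.

Reduction to dimension one by tensor products appears in proofs of Weil's formula for the Hodge star [Hu1, §1.2], [An]. Absorbing the Todd class by a square root is Mukai's device, and is used in this form in [Ab1]. No result from these sources is needed below.

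### Standard facts used

The signature formula uses only the following.

**(H)** On a compact Kähler manifold, every cohomology class has a unique harmonic representative. The Laplacian preserves bidegrees and commutes with $L$ and $\Lambda$.

See [GH, Chapter 0, §§6–7]. The Kähler identities are proved there by a local computation, before and independently of Lefschetz theory.

Derived invariance uses two basic facts on Fourier–Mukai functors.

**(F1)** An equivalence $D^b(X)\simeq D^b(Y)$ has a kernel $P\in D^b(X\times Y)$, unique up to isomorphism (Orlov). One has $\dim Y=\dim X=n$. The inverse equivalence has kernel $Q=P^*\otimes p_X^*K_X[n]$, read from $Y$ to $X$, where $P^*$ is the derived dual [Hu2, Theorem 5.14, Propositions 4.1 and 5.9].

**(F2)** To a kernel $P$ attach the map
$$F_P(u)=p_{Y*}\bigl(\operatorname{ch}(P)\,p_X^*(u\operatorname{td}_X)\bigr)$$
on cohomology. By Grothendieck–Riemann–Roch, this sends composition of kernels to composition of maps, and $\mathcal O_\Delta$ to the identity. See [Hu2, Lemma 5.32 and the proof of Proposition 5.33], where the equivalent normalization $\operatorname{td}_Y^{1/2}\circ F_P\circ\operatorname{td}_X^{-1/2}$ is used.

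## 2. The pointwise identity

Fix $x\in X$. Let $E=\bigwedge^\bullet(T_x^*X\otimes_{\mathbb R}\mathbb C)$, with the Hermitian inner product $\langle\,,\rangle$ induced by the metric, linear in the first variable. Let $u\mapsto u^t$ be the linear map that reverses the order of a product of $1$-forms. Thus $(uv)^t=v^tu^t$, and $u^t=(-1)^{j(j-1)/2}u$ in degree $j$. Define a sesquilinear form $b$ on $E$ by

$$
b(u,v)\,\frac{\omega^n}{n!}=i^n\,[u^t\,\bar v]_{2n},
$$

where $[\ \cdot\ ]_{2n}$ is the component of top degree.

**Lemma.** *If $u\in E$ has type $(p,q)$ and $v\in E$, then $b(Cu,Cv)=(-1)^q\langle u,v\rangle$.*

*Proof.* **Dimension one.** Let $\theta$ be a $(1,0)$-form of norm one. Then $\omega=i\theta\bar\theta$, and $1,\theta,\bar\theta,\omega$ is an orthonormal basis of $E$, with $q=0,0,1,1$ respectively. The operator $L+\Lambda$ exchanges $1$ and $\omega$, and kills $\theta$ and $\bar\theta$. Hence

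$$
C1=\frac{1+i\omega}{\sqrt2},\qquad C\theta=\theta,\qquad C\bar\theta=\bar\theta,\qquad C\omega=i\,\frac{1-i\omega}{\sqrt2}.
$$

Even and odd forms are $b$-orthogonal. On odd forms,

$$
b(\theta,\theta)=1,\qquad b(\bar\theta,\bar\theta)=-1,\qquad b(\theta,\bar\theta)=b(\bar\theta,\theta)=0.
$$

On even forms, $\omega^t=-\omega$ gives, for $\varepsilon,\delta\in\{\pm1\}$,

$$
b(1+i\varepsilon\omega,\,1+i\delta\omega)\,\omega
=i\,[(1-i\varepsilon\omega)(1-i\delta\omega)]_2=(\varepsilon+\delta)\,\omega .
$$

So the matrix of $b$ in the basis $C1,C\theta,C\bar\theta,C\omega$ is $\operatorname{diag}(1,1,-1,-1)$, as claimed.

**Any dimension.** Choose an orthonormal basis $\theta_1,\dots,\theta_n$ of $(1,0)$-forms and put $\omega_j=i\theta_j\bar\theta_j$. Then $\omega=\sum\omega_j$ and $\omega^n/n!=\omega_1\cdots\omega_n$. Let $E_j$ be the span of $1,\theta_j,\bar\theta_j,\omega_j$. Give it the operators $L_j,\Lambda_j,C_j$ and the form $b_j$ of the one-dimensional case. The map

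$$
E_1\otimes\dots\otimes E_n\longrightarrow E,\qquad u_1\otimes\dots\otimes u_n\longmapsto u_1\cdots u_n
$$

is an isomorphism of inner product spaces, and bidegrees add under it. It therefore suffices to show that $C=\bigotimes C_j$ and $b=\bigotimes b_j$.

Each $\omega_j$ is central in $E$, so $L=\sum_j1\otimes\dots\otimes L_j\otimes\dots\otimes1$, with no signs. Taking adjoints gives the same formula for $\Lambda$. Operators on different factors commute, so exponentiating gives $C=\bigotimes C_j$.

Now take $u=u_1\cdots u_n$ and $v=v_1\cdots v_n$, with $u_j,v_j\in E_j$ homogeneous. Then

$$
u^t\bar v=u_n^t\cdots u_2^t\,(u_1^t\bar v_1)\,\bar v_2\cdots\bar v_n .
$$

If $\deg u_j+\deg v_j=2$ for every $j$, each $u_j^t\bar v_j$ is central. Pulling these factors out of the middle one at a time gives $b(u,v)=\prod_j b_j(u_j,v_j)$. Otherwise both sides of this equality vanish. Hence $b=\bigotimes b_j$. ∎

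## 3. The signature: proof of Theorems B and A(1)

By (H), $V_k(X)$ is the finite-dimensional space of harmonic forms whose components satisfy $p-q=k$, and $L+\Lambda$ preserves this space. Hence $C$ is an automorphism of $V_k(X)$.

Write $\tfrac12(\operatorname{td}_X+\operatorname{td}_X^\vee)=1+\nu$. The class $\nu$ is nilpotent. It is also real, fixed by $\vee$, and a sum of classes of types $(r,r)$. The finite sum $a=\sum_m\binom{-1/2}{m}\nu^m$ shares these last three properties and satisfies $a^2(1+\nu)=1$. So $U$ is an automorphism of $V_k(X)$. Since $n+k$ is even,

$$
\mathcal H_{k,X}(Uu,Uv)=\int_X(Cu)^\vee\,\overline{Cv}.
$$

For a form $w$ of degree $j$ we have $w^t=i^{j-j^2}w$, so $w^\vee=i^{j^2}w^t$. Every degree $j$ occurring in $V_k(X)$ satisfies $j\equiv n\pmod 2$, hence $j^2\equiv n^2\pmod4$. Therefore

$$
w^\vee=i^{n^2}w^t=(-1)^{n(n-1)/2}\,i^n\,w^t\qquad\text{for } w\in V_k(X).
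$$

Take $w=Cu$ and apply the Lemma at each point of $X$:

$$
\mathcal H_{k,X}(Uu,Uv)=(-1)^{n(n-1)/2}\int_Xb(Cu,Cv)\,\frac{\omega^n}{n!}
=(-1)^{q+n(n-1)/2}\langle u,v\rangle_{L^2}.
$$

This proves Theorem B. The spaces $H^{p,q}(X)$ are mutually $L^2$-orthogonal, and $n(n-1)/2$ is even exactly when $n\equiv0,1\pmod4$. Theorem A(1) follows. ∎

## 4. Derived invariance: proof of Theorem A(2)

Now let $k$ be arbitrary, and put $T_X(u,v)=\int_Xu^\vee\,\bar v\operatorname{td}_X$. We show that $\mathcal H_{k,X}$ is the Hermitian part of $T_X$ on $V_k(X)$, and that equivalences preserve $T$.

**The Hermitian part.** All degrees in $V_k(X)$ have the parity of $k$. So for $u,v\in V_k(X)$ we have $\overline{v^\vee}=(-1)^k(\bar v)^\vee$ and $(\bar v)^{\vee\vee}=(-1)^k\bar v$, and exchanging $u$ with $(\bar v)^\vee$ costs a sign $(-1)^k$. Also $\int_Xw=(-1)^n\int_Xw^\vee$ for every class $w$. Hence

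$$
\overline{T_X(v,u)}=\int_Xu\,(\bar v)^\vee\operatorname{td}_X=(-1)^{n+k}\int_Xu^\vee\,\bar v\operatorname{td}_X^\vee ,
$$

and so

$$
\mathcal H_{k,X}(u,v)=\tfrac12\bigl(T_X(u,v)+\overline{T_X(v,u)}\bigr).\tag{1}
$$

In particular, $\mathcal H_{k,X}$ is Hermitian for every $k$.

**Invariance of $T$** (after [Că]). Take $P$ and $Q$ as in (F1). By (F2), $F_P$ and $F_Q$ are mutually inverse. Chern characters and Todd classes are real sums of $(r,r)$-classes, and $p_{Y*}$ is real of bidegree $(-n,-n)$. So $F_P$ commutes with conjugation and preserves $p-q$. It thus restricts to isomorphisms $V_k(X)\to V_k(Y)$.

We omit pullbacks to $X\times Y$ from the notation. Applying the identity $\frac{-z}{1-e^{z}}=e^{-z}\frac{z}{1-e^{-z}}$ to the Chern roots gives $\operatorname{td}_X^\vee=\operatorname{ch}(K_X)\operatorname{td}_X$. Since $\operatorname{ch}(P^*)=\operatorname{ch}(P)^\vee$, it follows that

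$$
\operatorname{ch}(Q)\operatorname{td}_X=(-1)^n\bigl(\operatorname{ch}(P)\operatorname{td}_X\bigr)^\vee .
$$

As $p_{Y*}$ lowers degrees by $2n$, we have $(p_{Y*}\gamma)^\vee=(-1)^np_{Y*}(\gamma^\vee)$ for every class $\gamma$. Therefore $(F_Pu)^\vee=p_{Y*}\bigl(u^\vee\operatorname{ch}(Q)\operatorname{td}_X\bigr)$. For $w\in H^\bullet(Y,\mathbb C)$, the projection formula gives

$$
\int_Y(F_Pu)^\vee\,w\operatorname{td}_Y
=\int_{X\times Y}u^\vee\,w\operatorname{ch}(Q)\operatorname{td}_X\operatorname{td}_Y
=\int_Xu^\vee\,F_Q(w)\operatorname{td}_X .
$$

Taking $w=\overline{F_Pv}=F_P\bar v$ yields $T_Y(F_Pu,F_Pv)=T_X(u,v)$. By (1), $F_P$ is the required isometry. ∎

## References

[Ab1] R. Abuaf, *Hirzebruch signature theorem on Hochschild homology, with applications to derived invariance of Hodge numbers*, arXiv:2609.08917.

[Ab2] R. Abuaf, *Derived invariance of holomorphic two-forms and homological motives of stably holomorphically symplectic varieties*, arXiv:2611.11708.

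[An] B. Anthes, *A new proof of the Weil identity*, note, Universität Marburg.

[Ant] B. Antieau, *Hodge numbers are derived invariants for complex fourfolds*, 2026 (cited here through [Ab1] and [Ab2]).

[Că] A. Căldăraru, *The Mukai pairing, II: the Hochschild–Kostant–Rosenberg isomorphism*, Adv. Math. 194 (2005), 34–66.

[Cav] G. R. Cavalcanti, *Hodge theory and deformations of SKT manifolds*, arXiv:1203.0493.

[CG] G. R. Cavalcanti and M. Gualtieri, *Generalized complex geometry and T-duality*, arXiv:1106.1747.

[GH] P. Griffiths and J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[Gu] M. Gualtieri, *Generalized geometry and the Hodge decomposition*, arXiv:math/0409093.

[Hi] F. Hirzebruch, *Topological Methods in Algebraic Geometry*, 3rd ed., Springer, 1966.

[Hu1] D. Huybrechts, *Complex Geometry: An Introduction*, Springer, 2005.

[Hu2] D. Huybrechts, *Fourier–Mukai Transforms in Algebraic Geometry*, Oxford University Press, 2006.

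[KM] P. Koerber and L. Martucci, *From ten to four and back again: how to generalize the geometry*, arXiv:0707.1038.

[Ko] A. Konovalov, *Du Bois cohomology of noncommutative spaces and the Hodge numbers invariance conjecture for singular varieties*, arXiv:2611.01508.

[Mi] M.-L. Michelsohn, *Clifford and spinor cohomology of Kähler manifolds*, Amer. J. Math. 102 (1980), 1083–1146.

[Vo] C. Voisin, *Hodge Theory and Complex Algebraic Geometry I*, Cambridge University Press, 2002.
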